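\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\title{Arbitrary lawlessness growth from monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\maketitle

\begin{abstract}
The lawlessness growth $\mathcal{A}_{\Gamma}(n)$ of a finitely generated lawless group $\Gamma$ measures how far from the identity one must go to see that no word of length at most $n$ is a law. Bradford and Willis showed that an unbounded nondecreasing function $f$ obeying either of two regularity conditions is equivalent to the lawlessness growth of an elementary amenable group. We give a short proof from first principles, which needs no regularity condition. The groups are generated by two elements and are residually finite, so they also answer a question of Bradford and Willis.
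\end{abstract}

\section{Introduction}

A \emph{law} for a group $\Gamma$ is a nontrivial reduced word which takes the value $e$ whenever elements of $\Gamma$ are substituted for its letters, and a group with no law is called \emph{lawless}. To a finitely generated lawless group, Bradford \cite{Brad} attached its \emph{lawlessness growth} $\mathcal{A}_{\Gamma} : \mathbb{N} \rightarrow \mathbb{N}$, which records how long the substituted elements must be allowed to be in order to refute each candidate law of a given length.

Which functions occur in this way? Bradford showed that $\mathcal{A}_{\Gamma}$ is bounded exactly when $\Gamma$ contains a nonabelian free group, and that it can tend to infinity arbitrarily slowly. Petschick \cite{Petsc} found torsion groups for which it dominates a tower of exponentials of logarithmic height. Bradford and Willis then prescribed $\mathcal{A}_{\Gamma}$ up to the usual equivalence $\approx$ (Notation \ref{equiv}).

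\begin{thm}[Bradford--Willis {\cite[Theorems 1.1 and 1.2]{BW}}] \label{BWthm}
Let $f : \mathbb{N} \rightarrow \mathbb{N}$ be unbounded and nondecreasing. Assume that, for some integer $M \geq 2$, either
\begin{itemize}
\item[(i)] $f(Mn) \geq Mf(n)$ for all $n$; or
\item[(ii)] $f$ is surjective and $f(Mn) \leq Mf(n)$ for all $n$.
\end{itemize}
Then $\mathcal{A}_{\Gamma} \approx f$ for some finitely generated elementary amenable lawless group $\Gamma$.
\end{thm}

We give a simpler proof, in which conditions (i) and (ii) play no part.

\begin{thm}[Theorem \ref{main}] \label{intro-main}
Every unbounded nondecreasing function $f : \mathbb{N} \rightarrow \mathbb{N}$ is equivalent to the lawlessness growth of a two-generated elementary amenable lawless group $\Gamma(f)$.
\end{thm}

This contains Theorem \ref{BWthm}, as well as the existence of elementary amenable groups of arbitrarily fast lawlessness growth \cite[Theorem 1.3]{BW}. Since (i) forces $f$ to be at least linear and (ii) forces it to be at most linear, the new cases include all functions incomparable with the linear one.

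The group $\Gamma(f)$ is generated by the elements $a_i = 1+X_i$ $(i \in \mathbb{Z})$ of an algebra over $\mathbb{F}_2$, together with the shift of indices. The algebra is defined by one rule: \emph{a product of $m \geq 2$ variables is zero if their indices all differ by less than $f(m)$.} Nearby $a_i$ then generate a finite group of small exponent, which gives elementary amenability and the lower bound on $\mathcal{A}_{\Gamma}$. Distant $a_i$ satisfy no short relations beyond $a_i^2=1$, which gives the upper bound.

For comparison, the proof in \cite{BW} places direct powers of the groups $\PSL_2(p)$ along sparse subsets of $\mathbb{Z}$ in an unrestricted wreath product. It draws on Hadad's bound for laws in $\PSL_2(p)$ \cite{Had}, Bertrand's postulate, and a lemma of Kozma and Thom for combining laws \cite{KozTho}. It then fits three auxiliary sequences to $f$, separately in cases (i) and (ii). The proof of Theorem \ref{intro-main} quotes no outside results and has no parameter other than $f$.

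The ingredients have a history. The closest earlier construction is that of Olshanskii, Osin and Sapir \cite[Section 3.5]{OOS}. They take generators $a_i$ of order $p$, bound the nilpotency class of $\langle a_j , \ldots , a_{j+n} \rangle$ in terms of $n$, and adjoin the shift; see also Gromov \cite[Section 8]{Grom}. Groups of this kind were studied further by Erschler and Zheng \cite{EZ, EZ2}, and Jacobson \cite{Jac} used them to obtain an elementary amenable group without mixed identities. Our variation is to impose nilpotency on an algebra, where a basis of monomials shows at a glance what survives. Detecting words through the substitution $a \mapsto 1+X$ is the method of Magnus \cite{Mag}, and obtaining $p$-groups from nil algebras of characteristic $p$ is familiar from Golod \cite{Gol}. Using the shift to control the distance at which a word is refuted is the strategy of \cite{Brad, BW}. Lower bounds come from power words in \cite{Brad, Petsc}, and from powers of commutators in Lodha's work on mixed identities \cite{Lod}.

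The groups of Bradford and Willis are not residually finite, and they ask which growth types occur among residually finite groups \cite[Question 1.6]{BW}. The same groups $\Gamma(f)$ provide the answer.

\begin{coroll}
Every nondecreasing function $f : \mathbb{N} \rightarrow \mathbb{N}$ is equivalent to the lawlessness growth of a finitely generated residually finite lawless group.
\end{coroll}
\begin{proof}
For bounded $f$, take a nonabelian free group of finite rank. For unbounded $f$, combine Theorem \ref{intro-main} with Proposition \ref{rf}.
\end{proof}

\section{Preliminaries}

We write $\mathbb{N} = \{1,2,\ldots\}$ and $[g,h] = ghg^{-1}h^{-1}$. Fix any $k \geq 2$. Let $F_k$ be free on $x_1 , \ldots , x_k$, and let $\lvert w \rvert$ be the length of a reduced word $w \in F_k$. If $\Gamma$ is generated by a finite set $S$, then $\lvert g \rvert_S$ is the length of a shortest word in $S \cup S^{-1}$ representing $g \in \Gamma$. Following \cite{Brad}, the \emph{complexity} of a nontrivial $w \in F_k$ and the \emph{lawlessness growth} of $\Gamma$ are
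\begin{align*}
\chi_{\Gamma}^S (w) & = \min \big\{ \lvert g_1 \rvert_S + \cdots + \lvert g_k \rvert_S : g_j \in \Gamma ,\ w(g_1 , \ldots , g_k) \neq e \big\} , \\
\mathcal{A}_{\Gamma}^S (n) & = \max \big\{ \chi_{\Gamma}^S (w) : 1 \neq w \in F_k ,\ \lvert w \rvert \leq n \big\} .
\end{align*}
Here $\min \emptyset = \infty$, so lawlessness amounts to the finiteness of every $\mathcal{A}_{\Gamma}^S (n)$.

\begin{notn} \label{equiv}
Given nondecreasing $f_1 , f_2 : \mathbb{N} \rightarrow \mathbb{N}$, the relation $f_1 \approx f_2$ means that, for some $K \in \mathbb{N}$, both $f_1 (n) \leq K f_2 (Kn)$ and $f_2 (n) \leq K f_1 (Kn)$ hold for all $n$.
\end{notn}

The class of $\mathcal{A}_{\Gamma}^S$ depends on neither $S$ nor $k$ \cite[Section 2]{Brad}. We shall not need this, as our estimates are proved directly for every $k$.

\section{Groups from monomial algebras}

\subsection{Construction}

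From now on $f : \mathbb{N} \rightarrow \mathbb{N}$ is unbounded and nondecreasing. Consider the ring $\mathbb{F}_2 \langle X_i : i \in \mathbb{Z} \rangle$ of polynomials in noncommuting variables over the field with two elements. Call a monomial $X_{i_1} \cdots X_{i_m}$ \emph{forbidden} if
\begin{equation*}
m \geq 2 \quad \text{and} \quad \lvert i_b - i_c \rvert < f(m) \text{ for all } 1 \leq b,c \leq m .
\end{equation*}
Let $R$ be the quotient by the two-sided ideal generated by the forbidden monomials. This ideal is spanned by the monomials which have a forbidden subword (that is, a forbidden block of consecutive letters). So the monomials with no forbidden subword, including $1$, form a basis of $R$. We call them \emph{basic}.

Each $X_i^2$ is forbidden, so $a_i = 1 + X_i \in R$ satisfies $a_i^2 = 1$. Let $\Delta$ be the group of units of $R$ generated by the $a_i$. The shift $X_i \mapsto X_{i+1}$ permutes the forbidden monomials, so it induces an automorphism of $R$, and hence of $\Delta$.

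\begin{defn} \label{gamma}
Set $\Gamma = \Gamma(f) = \Delta \rtimes \langle t \rangle$, where $t$ has infinite order and $t a_i t^{-1} = a_{i+1}$. Set $S = \{ a_0 , t \}$.
\end{defn}

Since $a_i = t^i a_0 t^{-i}$, the set $S$ generates $\Gamma$, and $\lvert a_i \rvert_S \leq 2 \lvert i \rvert + 1$.

\begin{lem} \label{near}
Let $q \geq 2$ be a power of $2$, and let $J \subset \mathbb{Z}$ have diameter less than $f(q)$. Then the group $\langle a_i : i \in J \rangle$ is finite, of exponent dividing $q$.
\end{lem}
\begin{proof}
Every monomial of degree $q$ in the variables $X_i$, $i \in J$, is forbidden. Thus each element of the group has the form $1+u$, where $u$ is a sum of monomials in these variables of degrees between $1$ and $q-1$. There are finitely many such $u$, and each satisfies $u^q = 0$. As the characteristic is $2$, we get $(1+u)^q = 1 + u^q = 1$.
\end{proof}

\begin{coroll} \label{amen}
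The group $\Gamma$ is elementary amenable.
\end{coroll}
\begin{proof}
As $f$ is unbounded and nondecreasing, Lemma \ref{near} applies to any finite $J$ once $q$ is large. So $\Delta$ is a directed union of finite groups, and $\Gamma / \Delta \cong \mathbb{Z}$.
\end{proof}

\subsection{Residual finiteness}

This Subsection is not used in the proof of Theorem \ref{intro-main}.

\begin{propn} \label{rf}
The group $\Gamma$ is residually finite.
\end{propn}
\begin{proof}
An element outside $\Delta$ survives in a finite quotient of $\Gamma / \Delta \cong \mathbb{Z}$. So consider $1+u \in \Delta$, where $u$ is a nonempty sum of distinct basic monomials, say of degree at most $n$ and with indices in $[-r,r]$. Choose $N > 2r + f(n)$, and reduce indices modulo $N$. Let $\overline{R}$ be the quotient of $\mathbb{F}_2 \langle X_i : i \in \mathbb{Z}/N\mathbb{Z} \rangle$ by the ideal generated by all monomials of degree greater than $n$ and the reductions of all forbidden monomials. The ring $\overline{R}$ is finite. Reduction $R \rightarrow \overline{R}$ commutes with the shift, so it induces a homomorphism from $\Gamma$ to the finite group $\overline{R}^{\times} \rtimes \mathbb{Z}/N\mathbb{Z}$. We must show that $u$ has nonzero image in $\overline{R}$.

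The monomials of $u$ have distinct reductions, because $N > 2r$. It is therefore enough to check that no subword $X_{i_1} \cdots X_{i_m}$ of one of them has the same reduction as a forbidden monomial $X_{j_1} \cdots X_{j_m}$. If it did, each number $(i_b - i_c) - (j_b - j_c)$ would be a multiple of $N$ of absolute value at most $2r + f(n)$, hence zero. Then $X_{i_1} \cdots X_{i_m}$ would itself be forbidden, whereas the monomials of $u$ are basic.
\end{proof}

\section{Computing the lawlessness growth}

Throughout this Section, $\Gamma$ and $S$ are as in Definition \ref{gamma}.

\subsection{Words of large complexity}

\begin{lem} \label{lower}
If $q \geq 2$ is a power of $2$, then $\chi_{\Gamma}^S \big( [x_1,x_2]^q \big) \geq f(q)$.
\end{lem}
\begin{proof}
Let $g,h \in \Gamma$ with $r = \lvert g \rvert_S + \lvert h \rvert_S < f(q)$. Shortest words for $g$ and $h$ give a word for $[g,h]$ in $a_0 , t , t^{-1}$, in which $t$ and $t^{-1}$ occur equally often, at most $r$ times each. Moving the letters $t^{\pm 1}$ to the right, where they cancel, turns each letter $a_0$ into $a_i$, where $i$ is the exponent sum of $t$ to the left of that letter. Any two of these sums differ by at most $r$. Hence $[g,h]^q = e$ by Lemma \ref{near}.
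\end{proof}

\subsection{Realizing the prescribed growth}

\begin{lem} \label{upper}
If $1 \neq w \in F_k$ and $\lvert w \rvert \leq n$, then $\chi_{\Gamma}^S (w) \leq 4k^2 f(2n)$.
\end{lem}
\begin{proof}
Put $d = f(2n)$ and
\begin{equation*}
g_1 = a_0 a_d , \quad g_2 = a_{2d} a_{3d} , \quad \ldots , \quad g_k = a_{(2k-2)d} a_{(2k-1)d} .
\end{equation*}
The total length of these elements is at most $\sum_{i=0}^{2k-1} (2id+1) \leq 4k^2 d$. Different $g_j$ involve disjoint pairs of indices, and inverting $g_j$ swaps its two factors. Since $w$ is reduced, substitution therefore gives
\begin{equation} \label{expansion}
w(g_1 , \ldots , g_k) = (1+X_{i_1}) \cdots (1+X_{i_l}) , \qquad 2 \leq l = 2 \lvert w \rvert \leq 2n ,
\end{equation}
where neighbouring indices are distinct multiples of $d$. A subword of $X_{i_1} \cdots X_{i_l}$ of degree $m \geq 2$ thus has two indices differing by at least $d = f(2n) \geq f(m)$, and is not forbidden. So $X_{i_1} \cdots X_{i_l}$ is basic. Every other term in the expansion of (\ref{expansion}) is zero or a basic monomial of smaller degree. Hence $w(g_1 , \ldots , g_k) \neq e$.
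\end{proof}

Theorem \ref{intro-main} now follows, with constants independent of $f$.

\begin{thm} \label{main}
Let $f : \mathbb{N} \rightarrow \mathbb{N}$ be unbounded and nondecreasing. The group $\Gamma = \Gamma(f)$, generated by $S = \{ a_0 , t \}$, is elementary amenable and lawless, and for all $n \in \mathbb{N}$,
\begin{equation*}
\mathcal{A}_{\Gamma}^S (n) \leq 4k^2 f(2n) \qquad \text{and} \qquad f(n) \leq \mathcal{A}_{\Gamma}^S (8n) .
\end{equation*}
In particular $\mathcal{A}_{\Gamma}^S \approx f$.
\end{thm}
\begin{proof}
Elementary amenability is Corollary \ref{amen}. Lemma \ref{upper} gives lawlessness and the first inequality. For the second, let $q$ be the power of $2$ with $n < q \leq 2n$. The word $[x_1,x_2]^q$ is nontrivial, of length $4q \leq 8n$, so $\mathcal{A}_{\Gamma}^S (8n) \geq f(q) \geq f(n)$ by Lemma \ref{lower}.
\end{proof}

\end{document}
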